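# Stable existence of symplectic and b-symplectic structures on closed six-manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Frejlich, Martínez Torres and Miranda asked which manifolds are b-symplectic, and answered the question for orientable open manifolds. We answer it for closed simply connected 6-manifolds with torsion-free homology, up to a stabilization that adds no products of degree-two classes. The known cohomological obstructions are the only ones, and the same holds for symplectic structures. We also remove the orientability hypothesis from the theorem on open manifolds.

## 1. Introduction

A Poisson structure $\pi$ on $M^{2n}$ is *b-symplectic* if $\pi^n$ is transverse to the zero section. Its zero set $Z$ is the *singular locus*, and $Z=\emptyset$ is the symplectic case. Problem (P1) of [FMM] asks which manifolds are b-symplectic.

**Previous results.** Theorem A of [FMM], based on Gromov's h-principle, says that an orientable open manifold $M$ is b-symplectic if and only if $M\times\mathbb C$ is almost complex.

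Closed manifolds have further obstructions [MO, C, K]. In particular, if $M$ is closed and oriented, $n>1$ and $Z\ne\emptyset$, then there are degree-two classes with $a^{n-1}b\neq0$ and $b^2=0$ [C, Theorem 4.2].

As for existence, all surfaces are b-symplectic. Cavalcanti [C], using [EF], proved that $M\#(S^2\times S^2)$ is b-symplectic for every closed simply connected 4-manifold $M$. There the added summand supplies the classes $a,b$.

In dimensions at least six, there are constructions from fibrations [CK], and symplectic manifolds with prescribed fundamental group [G] or Chern numbers [H]. There are also symplectic manifolds dominating a given manifold [FP], and symplectic forms with a conical singularity [EMu]. The existence problem on a given closed manifold remains open; see for instance [Gh]. I know of no earlier stable solution.

**New results.** Put $Q=Q_1\#Q_2\#Q_3$, where:

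- $Q_1$ is the nontrivial linear $S^4$-bundle over $S^2$;
- $Q_2$ is the simply connected spin manifold with the cohomology ring of $S^2\times S^4$ whose $p_1$ is 24 times a generator;
- $Q_3=S^2\times S^4$.

All products of degree-two classes vanish in $Q$.

**Theorem 1.** *Let $M$ be a closed simply connected 6-manifold with torsion-free homology, and put $M_g=M\#Q\#g(S^3\times S^3)$.*

*(a) The following are equivalent:*

1. *$a^3\ne0$ for some $a\in H^2(M;\mathbb Z)$;*
2. *$M_g$ is b-symplectic for some $g$;*
3. *for infinitely many $g$, $M_g$ has a symplectic form $\omega$ with $c_1$ a negative multiple of $[\omega]$.*

*(b) The following are equivalent:*

1. *$a^2b\neq0$ and $b^2=0$ for some $a,b\in H^2(M;\mathbb Z)$;*
2. *for some $g$, $M_g$ has a b-symplectic structure with nonempty singular locus;*
3. *for infinitely many $g$, it has one with nonempty connected singular locus.*

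Theorem 1 does not assert that $M$ itself is symplectic, and it gives no bound on $g$. The second result contains Theorem A of [FMM] as its orientable case.

**Theorem 2.** *An open manifold $M^{2n}$, orientable or not, is b-symplectic if and only if $TM\oplus\det TM\oplus\mathbb R$ admits a complex structure.*

**Method and credit.** We first build symplectic 6-manifolds whose cohomology contains prescribed cubic forms (§3). We then construct Donaldson hypersurfaces with symplectomorphisms that move the ambient cohomology (§4). Gluing by these symplectomorphisms removes the unwanted classes (§5).

Killing homology by twisted symplectic sums goes back to Gompf [G]. Section 4 uses the sections of Auroux–Gayet–Mohsen [AGM], Ebeling's vanishing lattices [E], and the idea of moving critical points from Amorós–Muñoz–Presas [AMP]. A related generation result for Lagrangian spheres in a Horikawa surface appears in [AK].

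## 2. Preliminaries

In §§2–6, *6-manifold* means a closed, oriented, simply connected smooth 6-manifold with torsion-free homology. Coefficients are integral. A subgroup or embedding is *primitive* if the quotient is torsion-free.

A *cubic form* is an integral symmetric trilinear form $\mu$, which we also write as the polynomial $\mu(x,x,x)$. A vector $y$ is *null* if $\mu(y,\cdot,\cdot)=0$. A vector $c$ is *characteristic* if
$$\mu(x,x,y)+\mu(x,y,y)\equiv\mu(c,x,y)\pmod 2\quad\text{for all }x,y.$$
Both sides are bilinear mod 2, so this can be checked on a basis. It implies that $\mu(c,x,x)$ is even. By Wu's formula, every lift of $w_2$ is characteristic for the cup form of a 6-manifold.

**Wall–Jupp theorem** [W, J]. *6-manifolds are classified up to orientation-preserving diffeomorphism by $(b_3,H^2,\mu,w_2,p_1)$. Such data occur exactly when $b_3$ is even and $c^3\equiv p_1(c)\pmod{48}$ for all lifts $c$ of $w_2$.*

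In particular $Q_2$ exists and is unique.

**Lemma 2.1.** *Let $X,M$ be 6-manifolds with $b_3(X)=b_3(M)+2g$, $g\ge0$. Suppose that $H^2(X)=H^2(M)\oplus\langle y_1,y_2,y_3\rangle$ as cubic forms, with the $y_i$ null. Suppose also that $w_2(X)=w_2(M)+y_1+\epsilon y_3$ and $p_1(X)(y_2)=24$. Then $X\cong M_g$.*

*Proof.* Replacing $y_1$ by $y_1+\epsilon y_3$, assume $\epsilon=0$. Apply the congruence to $c$ and $c+2x$, in both $X$ and $M$. This gives $p_1(X)\equiv p_1(M)\oplus0\pmod{24}$.

Now add multiples of $y_2$ to $y_1$, to $y_3$ and to a basis of $H^2(M)$, so that $p_1(X)$ becomes $p_1(M)\oplus(0,24,0)$. The cubic form is unchanged. The class $w_2(X)$ becomes $w_2(M)+y_1+\epsilon'y_2$, and the congruence forces $\epsilon'=0$. These are the invariants of $M_g$. ∎

For bilinear lattices, "characteristic" has its usual meaning. A *hyperbolic plane* has a basis $e,f$ with $e^2=f^2=0$ and $(e,f)=1$.

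**Lemma 2.2.** *Let $P$ be a primitive sublattice of a unimodular lattice $G$, containing a characteristic vector $w$ of $G$. Suppose $P^\perp$ contains $s$ mutually orthogonal hyperbolic planes. Let $l_1,\dots,l_s\in P^*$, and let $(m_{ij})$ be a symmetric integer matrix with $m_{ii}\equiv l_i(w)\pmod2$. Then there are $u_i\in G$ with $(u_i,\cdot)|_P=l_i$ and $(u_i,u_j)=m_{ij}$, such that $P+\langle u_1,\dots,u_s\rangle$ is primitive of rank $\operatorname{rk}P+s$.*

*Proof.* Choose $u_i'$ representing $l_i$ in the orthogonal complement of the planes, which is unimodular. Put $u_i=u_i'+e_i+\sum_j n_{ij}f_j$. The parity condition lets us choose the $n_{ij}$ to give the required products. The components $e_i$ give primitivity. ∎

## 3. Manifolds containing prescribed cubic forms

Let $C=\mathbb Zk\oplus\mathbb Zz$. Let $\kappa,\zeta$ be the coordinates on $C\oplus\mathbb Z^r$ dual to $k,z$. For linear functionals $\varepsilon,\alpha$ with $\varepsilon(k)=1$, put
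$$T(\varepsilon,\alpha)=\alpha(k)\varepsilon^3-3\varepsilon^2\alpha,\qquad P(\varepsilon,\alpha)=\alpha(k)\varepsilon-3\alpha .$$
Both are linear in $\alpha$. The vector $k$ is characteristic for $T(\varepsilon,\alpha)$, since both sides of the defining congruence equal $\varepsilon(x)\alpha(y)+\alpha(x)\varepsilon(y)$ mod 2.

**Lemma 3.1.** *For each $r$ there is a finite list of pairs $(\kappa+t_i\zeta,\alpha_i^0)$ of functionals on $C$, with $t_i\in\{0,1\}$, having the following property. Let $f$ be a cubic form on $C\oplus\mathbb Z^r$ with $f|_C=0$ and $k$ characteristic. Then the pairs extend to pairs $(\varepsilon_i,\alpha_i)$ on $C\oplus\mathbb Z^r$ with $\sum T(\varepsilon_i,\alpha_i)=f$. Keeping $f$ fixed, one can change $\sum P(\varepsilon_i,\alpha_i)$ by $24\theta$, for any functional $\theta$ vanishing on $C$.*

*Proof.* Let $\theta,\theta',\varphi$ denote functionals vanishing on $C$. We use the following expressions and their negatives:
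$$\begin{aligned}
(\mathrm I_t)\quad &T(\kappa+t\zeta+\theta,-\varphi)=3(\kappa+t\zeta+\theta)^2\varphi,\\
(\mathrm{II})\quad &T(\kappa+\theta,-\zeta)+T(\kappa,\zeta)=3\zeta(2\kappa\theta+\theta^2),\\
(\mathrm{III})\quad &T(\kappa+\theta,\kappa)+T(\kappa,-\kappa)+T(\kappa,-\theta)=\theta^3 .
\end{aligned}$$
The restrictions of these pairs to $C$ do not depend on $\theta,\varphi$, and each expression vanishes when $\theta=\varphi=0$. So it suffices to reduce $f$ to zero using a number of expressions bounded in terms of $r$.

Let $x,y$ range over $\mathbb Z^r$. Every even symmetric bilinear form on $\mathbb Z^r$ is a sum of $r$ forms $\theta\otimes\theta'+\theta'\otimes\theta$.

1. Remove $f(z,z,x)$ using $(\mathrm I_1)$ with $\theta=0$.
2. Remove $f(k,z,x)$ using (II). Since $k$ is characteristic, $f(z,x,x)$ is now even. Remove $f(z,x,y)$ using the second differences $6\zeta\theta\theta'$ of (II).
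3. The form $f(k,x,y)$ is even. Remove it using $(\mathrm I_0)$. Then remove $f(k,k,x)$ using $(\mathrm I_0)$ with $\theta=0$.
4. What remains is a form on $\mathbb Z^r$ with $f(x,x,y)\equiv f(x,y,y)\pmod 2$. In coordinates $x_i$, subtract each $(x_i+x_j)^3$ at most once and each $x_i^3$ at most five times, making all coefficients divisible by 6. The result is $\sum_{i\le j}6x_ix_j\varphi_{ij}$, and each term is a second difference of $(\mathrm I_0)$.

Finally, (III) has $\sum P=4\theta$. So the relation $8\theta^3-(2\theta)^3=0$ contributes $24\theta$ to $\sum P$. ∎

**Proposition 3.2.** *For each $r$ there are integers $A>0$ and $B$ with the following property. For every even $m$ and all sufficiently large $j$, there is a symplectic 6-manifold $(Y,\omega)$ with classes $a=[\omega]$ and $v$ forming a basis of a primitive subgroup $C\subset H^2(Y)$, such that*
$$c_1(Y)=a+2v,\qquad a^3=m+Aj,\qquad a^2v=Bj.$$
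*Moreover, let $\mu$ be any cubic form on $C\oplus\mathbb Z^r$ that extends the cup form on $C$ and has $a$ characteristic. Then $\mu$ is induced by a primitive embedding into $H^2(Y)$ extending the inclusion of $C$. On null basis vectors of $\mathbb Z^r$, the values of $p_1(Y)$ can be prescribed to be any multiples of 24.*

*Proof.* **The model.** Let $S$ be a simply connected Kähler surface. Let $g_1,\dots,g_n:S^2\to S$ be smooth maps with disjoint graphs, in classes $A_i$. Let $Y\to S^2$ be the fibrewise complex blow-up of $S\times S^2$ along the graphs.

Write a class as $x=\xi+\beta b-\sum\varepsilon_iE_i$, with $\xi\in H^2(S)$ and $b$ dual to the fibre. Put $\alpha_i=\xi\cdot A_i$. The class $k=c_1(Y)$ has coordinates $(\xi,\beta,\varepsilon_i)=(c_1(S),2,1)$. The $i$-th graph has normal degree $\alpha_i(k)$, and $\xi+\beta b$ has degree $\alpha_i+\beta$ on it. The blow-up formulas give
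$$x^3=3\beta\,q(x)+\sum T(\varepsilon_i,\alpha_i),\qquad q(x)=\xi^2-\sum\varepsilon_i^2. \tag{1}$$
They also give $p_1(Y)(x)=\sum P(\varepsilon_i,\alpha_i)$ when $\beta=0$.

**The fibre.** Take the list of Lemma 3.1 and two extra pairs $(\kappa,\alpha)$, $(\kappa+\zeta,\alpha')$, with $\alpha,\alpha'$ chosen below. Let $n$ be the total number of pairs.

Let $S$ be a smooth surface of large even degree in $\mathbb{CP}^3$, blown up once. Take an integral Kähler class $[\omega_0]$ in the span of the hyperplane and exceptional classes. For large degree there are $1+n+r$ mutually orthogonal hyperbolic planes orthogonal to that span. Let $e,f$ be the basis of the first, and put $\xi_0=R[\omega_0]+e$ for a large integer $R$. Pairing with $f$ and with the exceptional class shows that $\langle c_1(S),\xi_0\rangle$ is primitive of rank two. Set
$$z=\xi_0+jb-\sum t_iE_i,\qquad a=k+2z,\qquad v=-z.$$

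Fix a compact set $K$ of configurations of $n$ distinct points in $S$, such that every tuple $(A_i)$ is realized by a map $S^2\to K$. Such a set exists: move one point at a time, avoiding fixed balls around the others.

On the universal family of blow-ups, choose a closed form $\eta$ in the class $c_1(S)+2e-\sum(1+2t_i)E_i$ that is positive on the exceptional curves. Fix $R$ so large that $2R\omega_0+\eta$ tames all fibres over $K$. By Thurston's construction, for any map $S^2\to K$, the class $a$ is symplectic with first Chern class $k$ for all large $j$. The form $q|_C$ now depends only on $r$, and $q(a)>0$.

**The form on $C$.** Let $f_0$ be the form on $C$ with $f_0(a,a,a)=m$ and $v$ null. The forms on $C$ having $k$ characteristic are generated by $2\kappa^3$, $3\kappa^2\zeta$, $6\kappa\zeta^2$ and $\zeta^3$. Taking $\alpha,\alpha'\in\{\kappa,\zeta\}$ shows that $T(\kappa,\alpha)$ and $T(\kappa+\zeta,\alpha')$ generate the same group. So we can choose $\alpha,\alpha'$ with
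$$T(\kappa,\alpha)+T(\kappa+\zeta,\alpha')=f_0-6\kappa q .$$

By Lemma 2.2, choose classes $A_i$ inducing all the specified functionals on $C$, with $\langle c_1(S),\xi_0,A_1,\dots,A_n\rangle$ primitive of rank $n+2$ and orthogonal to the last $r$ planes. This defines $Y$. On $C$ we have $\beta=2\kappa+j\zeta$, so the cup form there is $f_0+3j\zeta q$. This gives the formulas for $a^3$ and $a^2v$, with $A=6q(a)$.

**The embedding.** Subtract from $\mu$ the pull-back of $\mu|_C$ under the projection to $C$, and apply Lemma 3.1. Extend $\beta$ and the two extra pairs by zero on $\mathbb Z^r$.

By Lemma 2.2, define $\xi$ on $\mathbb Z^r$ so that $\xi\cdot A_i=\alpha_i$, and so that $\mathbb Z^r$ is $q$-orthogonal to $C\oplus\mathbb Z^r$. The parity condition holds because $\sum\varepsilon_i^2\equiv\sum\varepsilon_i$. The resulting embedding is primitive, and it induces $\mu$ by (1).

If $y$ is null, the Wall–Jupp congruence for $k$ and $k+2y$ gives $24\mid p_1(y)$. The last clause of Lemma 3.1 adjusts these values. ∎

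## 4. Hypersurfaces with many symplectomorphisms

In §§4–5, $(Y,\omega)$ is any symplectic 6-manifold with $a=[\omega]$ integral and primitive, and $v$ is a class with $c_1(Y)-2v\in\mathbb Za$. Put $L=H^2(Y)$ and $N=\lambda a+v$.

**Proposition 4.1.** *For all large integers $\lambda$ there is a symplectic hypersurface $W$ dual to $2N$ with these properties.*

1. *$Y$ is obtained from a tubular neighbourhood of $W$ by attaching handles of index at least 3. In particular, $W$ is simply connected and $L$ is a primitive sublattice of $G=H^2(W)$.*
2. *$W$ contains connected symplectic curves dual to $N$, $2N$ and $3N$.*
3. *Let $H_1,H_2\subset L$ be primitive and contain $a$. Let $\phi:H_2\to H_1$ be an isometry for the intersection form of $W$, with $\phi(a)=a$. Then some symplectomorphism $\psi$ of $W$ satisfies*
$$\psi^*|_{H_2}=\phi,\qquad L\cap\psi^*L=H_1,\qquad L+\psi^*L\ \text{ is primitive in }G.$$

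Identify $G$ with $H_2(W)$, and put $V=L^\perp$ and $\Lambda=a^\perp$. Then $V=\ker(H_2(W)\to H_2(Y))$. The lattice $\Lambda$ is even because $c_1(W)\in\mathbb Za$.

A *root* is a vector $\delta$ of square $-2$, and its reflection is $s_\delta(x)=x+(x,\delta)\delta$. If $\delta$ is the class of a Lagrangian sphere, then a symplectic Dehn twist induces $s_\delta$.

### Results used

Let $\mathcal L$ be the prequantum bundle, let $c_1(\mathcal E)=v$, and put $\mathcal F=\mathcal E\otimes\mathcal L^\lambda$. Fix a compatible $J$ and rescale its metric by $\lambda$. Sections are *asymptotically holomorphic* (AH) if they and their derivatives are bounded, while $\bar\partial$ and its derivatives are $O(\lambda^{-1/2})$. "Uniform" means independent of $\lambda$.

Call an AH pair $s=(s_0,s_1)$ of sections of $\mathcal F^2$ *generic* if $s_0$, $s$, and $\partial(s_1/s_0)$ (away from $s_0=0$) are uniformly transverse to zero.

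**(D1)** An AH pair, or a path of them with uniform bounds, can be made generic by a perturbation of any prescribed $C^2$-size $\epsilon>0$, once $\lambda$ is large. Sections of sums of positive powers of $\mathcal F$ can likewise be made uniformly transverse to zero. These conditions are open. See [D2], and [A2, Theorem 1.1 and its one-parameter version], which allows the twist by $\mathcal E$.

**(D2)** After $C^1$-small local corrections, a generic pair defines a symplectic Lefschetz pencil whose critical points are the zeros of $\partial(s_1/s_0)$. A path of generic pairs defines an isotopy of pencils. The vanishing cycles are Lagrangian spheres [D2; AMP, §§2–3]. By Lefschetz's classical argument they generate $V$.

**(E)** Let an even lattice $\Lambda'$ be generated by a set $\Delta$ of roots that is a single orbit of the group generated by its own reflections. Suppose $\Delta$ contains all roots of a sublattice $E_8(-1)\oplus U\oplus U$, where $U$ is a hyperbolic plane. Then $\Delta$ contains every root $\delta$ with $(\delta,\Lambda')=\mathbb Z$. The Milnor lattice of $z_1^2+z_2^3+z_3^7$ is $E_8(-1)\oplus U\oplus U$; its vanishing cycles form one orbit and comprise all its roots [E].

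### Proof of Proposition 4.1

**Step 1: construction of $W$.** Choose a basis of $\ker a\subset H_2(Y)=\pi_2(Y)$. Represent each basis element by two embedded isotropic spheres, called *twins*, with all the spheres disjoint. This is possible by the h-principle for subcritical isotropic embeddings [EM, §12.4]. The formal condition holds because every rank-three complex bundle on $S^2$ contains the trivial bundle $TS^2\otimes\mathbb C$.

A neighbourhood of such a sphere $\ell$ is modelled on $T^*\ell\oplus\nu$, with form $\omega_{\rm can}+d(\tfrac12|w|^2\vartheta)$. Here $\nu$ is a Hermitian line bundle with fibre coordinate $w$ and connection form $\vartheta$. Since $\deg\nu=c_1(Y)(\ell)=2v(\ell)$, we may regard $w$ as a local section of $\mathcal E^2$. Choose $J$ so that $dw$ is complex linear along $\ell$.

By [AGM] there are AH sections $\sigma_\ell$ of $\mathcal L^{2\lambda}$ that are bounded below along $\ell$, have Gaussian decay, and have supports shrinking to $\ell$. The section $\sqrt\lambda\,w\,\sigma_\ell$ of $\mathcal F^2$ is AH, because $w$ and $\bar\partial w$ vanish along $\ell$.

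Choose $\operatorname{rk}L+2$ points $x_i$ off the spheres. Let $\sigma_x$ denote the Gaussian peak section of $\mathcal F^2$ at $x$. Let $h$ be a fixed small Morse perturbation of $z_1^2+z_2^3+z_3^7$, read in rescaled Darboux coordinates at each $x_i$. Apply (D1), with $\epsilon$ small, to
$$\Big(\sum_\ell\sqrt\lambda\,w\,\sigma_\ell+\sum_i\sigma_{x_i},\ \ \sum_i h\,\sigma_{x_i}\Big).$$
Call the result $s$. By a further small perturbation, choose sections $t_d$ of $\mathcal F^d$, for $d=1,2,3$, with each $(s_0,t_d)$ uniformly transverse to zero. Put $W=\{s_0=0\}$.

Property 1 follows from the Morse-theoretic proof of the hyperplane theorem, which uses $\log|s_0|^2$ [D1, Proposition 39; A1]. The same proof, with $\log|t_d|^2$ on $W$, shows that the symplectic curves $W\cap\{t_d=0\}$ are connected. This is property 2.

**Step 2: local features survive.** Within a fixed rescaled distance of $\ell$, the hypersurface $W$ is a graph over $T^*\ell$ of $C^1$-size $O(\epsilon)$. In this parametrization $\lambda\omega|_W=\lambda\omega_{\rm can}+d\gamma$, where $\gamma$ and $d\gamma$ are $O(\epsilon^2)$. Moser's flow therefore moves the zero section only by $O(\epsilon^2)$. So $W$ contains a Lagrangian sphere close to $\ell$, which we again call $\ell$. These spheres are disjoint.

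On the unit ball at $x_i$, the function $s_1/s_0$ is $C^2$-close to $h$. So it has the same Milnor fibration and local vanishing cycles there. Transporting from a common regular fibre to $W$ gives $\operatorname{rk}L+2$ mutually orthogonal copies of $E_8(-1)\oplus U\oplus U$ in $V$. All their roots are classes of vanishing cycles.

**Step 3: the vanishing cycles form one orbit.** For trivial $\mathcal E$ this is in [AMP]. We give a two-point version of their argument.

Call two critical points *conjugate* if their vanishing classes lie in one monodromy orbit. This relation is invariant under isotopy of pencils. Two distinct critical points $p',q'$ of one local model are conjugate. It therefore suffices, given distinct critical points $p,q$, to find a loop of generic pairs based at $s$ that carries $(p,q)$ to $(p',q')$.

Uniform transversality gives a constant $c>0$ such that critical points are at least $c$ apart. We may also assume that at each of them $|s_0|\ge c$ and the inverse Hessian of $s_1/s_0$ has norm at most $1/c$.

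For points $x,y$ at distance at least $c$, put
$$\tau_{x,y}=(1-l_{x,y})^3\sigma_x.$$
Here $l_{x,y}$ is a uniformly bounded complex linear function of the coordinates at $x$, equal to 1 at $y$ whenever $y\in\operatorname{supp}\sigma_x$. It can be chosen continuously along paths. The section $\tau_{x,y}$ is nonzero at $x$ and has zero 2-jet at $y$.

Let $\mathcal P$ be the space of pairs $\Pi=(\Pi_0,\Pi_1)$ of polynomials of degree at most two such that $\Pi_0(0)\neq0$ and $\Pi_1/\Pi_0$ has a nondegenerate critical point at 0. This space is connected. Consider the pairs
$$\Pi\,\tau_{x,y}+\Pi'\,\tau_{y,x},\qquad \Pi,\Pi'\in\mathcal P. \tag{2}$$
For $(x,y)=(p,q)$, we can choose $\Pi,\Pi'$ in a fixed compact subset of $\mathcal P$ so that (2) has the same 2-jets as $s$ at $p$ and $q$, up to $O(\lambda^{-1/2})$. The same holds for $(p',q')$.

Interpolate linearly from $s$ to the first of these pairs. Then move $(x,y,\Pi,\Pi')$ to the second, keeping $x,y$ at least $c$ apart and $\Pi,\Pi'$ in a fixed compact set. Finally interpolate linearly back to $s$. Along this loop, both marked points are uniformly nondegenerate critical points, up to an error $O(\lambda^{-1/2})$.

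Apply (D1) to this path with a sufficiently small perturbation. The two critical points persist and vary continuously. By openness, the straight segments joining $s$ to the perturbed endpoints are generic. This gives the required loop, and all the bounds are independent of $p,q$.

By (E), every root $\delta\in V$ with $(\delta,V)=\mathbb Z$ is now a vanishing class.

**Step 4: from $V$ to $\Lambda$.** We claim that at least one sphere $\ell$ in each pair of twins has $(\ell,V)=\mathbb Z$.

Suppose a prime $p$ divides $(\ell,V)$. Then $\ell\equiv u\pmod{pG}$ for some $u\in L$. Each basis element of $\ker a$ is represented in $W$ by a sphere disjoint from $\ell$. So $u$ vanishes mod $p$ on $\ker a$, and is a multiple of $a$ mod $p$. Hence $-2=\ell^2\equiv(u,\ell)\equiv0\pmod p$, which gives $p=2$. Since $\ell\notin 2G$, we get $\ell\equiv a\pmod{2G}$. If this held for both twins $\ell,\ell'$, then $(\ell-\ell')/2$ would have square $-1$ in the even lattice $\Lambda$. This proves the claim.

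Fix such an $\ell$. Some hyperbolic plane $\langle e,f\rangle\subset V$ is orthogonal to $\ell$. To see this, view $U\oplus U$ as the $2\times2$ integer matrices with the determinant form, and diagonalize the projection of $\ell$ by $SL_2\times SL_2$.

Choose $x\in V\cap\langle e,f\rangle^\perp$ with $(x,\ell)=1$. Then $\delta=x+e-(1+x^2/2)f$ is a root with $(\delta,f)=1$, so it is a vanishing class. Also $s_\delta s_\ell(\delta)=\ell$.

The chosen spheres and the vanishing cycles thus lie in one orbit of the group generated by their reflections. They generate $\Lambda$. By (E):

> Every root $\delta\in\Lambda$ with $(\delta,\Lambda)=\mathbb Z$ is the class of a Lagrangian sphere.

**Step 5: transvections.** Let $\Gamma$ be the image of $\operatorname{Symp}(W)$ in $O(G)$. Let $\langle e,f\rangle$ be one of the hyperbolic planes from Step 2. For $u\in\Lambda\cap\langle e,f\rangle^\perp$, the Eichler transvection
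$$\Theta(e,u)x=x+(x,u)e-(x,e)u-\tfrac12u^2(x,e)e$$
is an isometry, and $u\mapsto\Theta(e,u)$ is a homomorphism. We claim that all these transvections lie in $\Gamma$.

Using a second plane, write $\Lambda\cap\langle e,f\rangle^\perp=\langle e',f'\rangle\oplus\Lambda_1$. For $x\in\Lambda_1$ put $\rho(x)=x+e'-(1+x^2/2)f'$. These roots generate $\langle e',f'\rangle\oplus\Lambda_1$, because $\Lambda_1$ contains a third plane and
$$\rho(x)+\rho(y)-\rho(x+y)-\rho(0)=(x,y)f'.$$
By Step 4, both $\rho=\rho(x)$ and $\rho+e$ are Lagrangian classes. Since $s_{\rho+e}s_\rho=\Theta(e,-\rho)$, the claim follows. The same holds with $e$ and $f$ exchanged.

**Step 6: property 3.** Let $a,u_1,\dots,u_r$ be a basis of $L$, and reserve $r$ of the planes, $\langle e_i,f_i\rangle$. Work in their orthogonal complement $G'$.

Apply Lemma 2.2 with $P=L$ to choose images for a basis of a complement of $H_2$ in $L$. This extends $\phi$ to an isometric embedding $L\to G'$, with $L\cap\phi L=H_1$ and with $\phi L$ and $L+\phi L$ primitive. The parity condition holds because $\phi$ fixes $c_1(W)$. It remains to realize $\phi$ by an element of $\Gamma$.

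Choose $u_i^*\in G'\cap\Lambda$ with $(u_i^*,u_j)=\delta_{ij}$. The product of the $\Theta(e_i,u_i^*)$ sends each $u_j$ to $u_j+e_j$. Similarly, some element of $\Gamma$ sends each $\phi u_j$ to $\phi u_j+e_j$.

We have $u_i-\phi u_i\in\Lambda$. The product of the $\Theta(f_i,u_i-\phi u_i)$ sends
$$u_j+e_j\longmapsto\phi u_j+e_j+\sum_i n_{ji}f_i .$$
It is an isometry, so $(n_{ji})$ is skew-symmetric. The transvections $\Theta(f_i,f_j)$ then remove the last sum. All these maps fix $a$, so composing them realizes $\phi$. ∎

## 5. Gluing

**Proposition 5.1.** *Let $\lambda$ be large, depending only on $(Y,\omega,v)$. Let $\iota_1,\iota_2:H\to L$ be primitive embeddings that send an element $a\in H$ to $[\omega]$ and satisfy*
$$N\cdot\iota_1x\cdot\iota_1y=N\cdot\iota_2x\cdot\iota_2y\quad\text{for all }x,y\in H.$$
*Give $H$ the cubic form $(\iota_1x)^3+2(\iota_2x)^3$.*

*(A) Suppose some element of $H$ maps to $v$ under both embeddings. Then there is a symplectic 6-manifold $X$ with $H^2(X)=H$, symplectic class $a$, and $c_1(X)=c_1(Y)-2N\in\mathbb Za$.*

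*(B) In all cases there is a symplectic 6-manifold $X$ with $H^2(X)=H\oplus\mathbb Zb$, where $b$ is dual to a connected symplectic hypersurface with trivial normal bundle. Here $b^2=0$, $\ bxy=2N\cdot\iota_1x\cdot\iota_1y$ for $x,y\in H$, and $c_1(X)\equiv c_1(Y)-2N \pmod{\mathbb Zb}$.*

*In both cases, $p_1(X)(x)=p_1(Y)(\iota_1x+2\iota_2x)$ whenever $N^2\iota_1x=N^2\iota_2x=0$. Also $b_3(X)\to\infty$ as $\lambda\to\infty$.*

*Proof.* Take $W$ and $\psi$ from Proposition 4.1, with $\phi=\iota_1\iota_2^{-1}$.

**The pieces.** Let $Y_1=Y$, and let $Y_2$ be the double cover of $Y$ branched along $W$. We omit pull-backs from the notation. In $Y_2$ the hypersurface $W$ is dual to $N$, and
$$c_1(Y_2)=c_1(Y)-N,\qquad p_1(Y_2)=p_1(Y)-3N^2.$$
Add to the pull-back of $\omega$ a small exact form that is positive on the normal planes of $W$ and restricts to zero on $W$. This gives a symplectic form on $Y_2$ in the class $a$, restricting to $\omega|_W$.

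The handles of Proposition 4.1(1) lift to $Y_2$, and the lifted attaching spheres have the same classes in $H_2(W)$. So $Y_2$ is simply connected, $H_2(Y_2)=G/V$, and $H^2(Y_2)=L$ with twice the cup form.

Form $Y_i'$ by blowing up connected symplectic curves in $W$:

- In case (A), put $Y_1'=Y_1$ and blow up $Y_2$ along a curve dual to $3N$.
- In case (B), blow up $Y_1$ along a curve dual to $2N$, and $Y_2$ along a curve dual to $N$.

The proper transforms $W_i\subset Y_i'$ are copies of $W$. Their normal Euler classes are $2N$ and $-2N$ in case (A), and both zero in case (B).

On each blow-up choose a closed form $\eta_i$ dual to $W_i$ that is positive on the exceptional fibres. For small $\delta>0$, adding $\delta\eta_i$ to the pulled-back symplectic form gives a symplectic form. It restricts to $\omega|_W+\delta\eta_i|_W$ on $W_i$.

**The sum.** In case (B), the forms $\eta_i|_W$ are exact. By Moser's theorem, $\psi$ is isotopic to a symplectomorphism $W_1\to W_2$.

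In case (A), we have $\psi^*N=N$, so $\psi^*(\eta_2|_W)$ has class $-2N$. It therefore extends to a closed form $\eta_1$ on $Y_1$. Give $Y_1$ the form $\omega+\delta\eta_1$. Then $\psi:W_1\to W_2$ is symplectic, and the normal Euler classes are opposite.

In both cases let $X$ be the symplectic sum along this identification [G, Theorem 1.4].

**Topology.** Each $\pi_1(Y_i'\setminus W_i)$ is normally generated by a meridian. In $Y_2'\setminus W_2$ the meridian bounds a disc in an exceptional fibre. Hence $X$ is simply connected.

Collapsing the circles of the neck maps $X$ to $X_0=Y_1'\cup_\psi Y_2'$. Up to homotopy, $X_0$ is $X$ with a disc bundle over $W$ attached. Since $H_1(W)=0$, there is an exact sequence
$$0\to H_2(X)\to H_2(X_0)\to\mathbb Z\to0 .$$
The last map is the difference of the intersection numbers with $W_1$ and $W_2$. It takes each exceptional fibre to $\pm1$.

The quotient of $H_2(X_0)$ by the exceptional fibres is
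$$H_2(Y_1\cup_\psi Y_2)=G/(V+\psi^*V)=\operatorname{Hom}(H,\mathbb Z).$$
The second equality holds because $L\cap\psi^*L=\iota_1H$ and $L+\psi^*L$ is primitive.

In case (A) there is one exceptional fibre class, so $H_2(X)=\operatorname{Hom}(H,\mathbb Z)$. In case (B) there is one further generator, the sum of the two fibre classes. It meets a parallel copy of $W$ once; let $b$ be dual to that copy. In both cases the homology is torsion-free and $H^2(X)$ is as stated.

The classes in $H$ are pulled back from $Y_1\cup_\psi Y_2$, and $[X]$ maps to $[Y_1]+[Y_2]$. This gives their cubic form. Products with $b$ are computed on $W$.

**Characteristic classes.** In case (A), $H$ injects into $H^2(Y_2'\setminus W_2)$, where the exceptional class $E$ equals $N$. There the symplectic class is $a+\delta(N-E)=a$, and the first Chern class is $c_1(Y)-N-E=c_1(Y)-2N$. In case (B), the formula for $c_1$ follows by restricting to the parallel copy of $W$.

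The manifold $X$ is bordant over $X_0$ to $Y_1'\sqcup Y_2'$: glue the two cylinders $Y_i'\times[0,1]$ along tubular neighbourhoods of $W_i\times\{1\}$. So the numbers $p_1(x)$ add. Blowing up a curve $D$ changes $p_1(x)$ by $-3x(D)$ for pulled-back $x$. Hence all corrections from the cover and the blow-ups are multiples of $N^2\iota_ix$. This gives the formula for $p_1$.

Finally, $\chi(X)\le3\chi(Y)+4-3\chi(W)$ and $\chi(W)=8\lambda^3a^3+O(\lambda^2)$. So $b_3(X)\to\infty$. ∎

## 6. Proof of Theorem 1

**Necessity.** The cup form of $M_g$ is that of $M$ with three null variables added. A symplectic class has nonzero cube. If $Z\neq\emptyset$, then [C, Theorem 4.2] gives $a,b$ with $a^2b\ne0$ and $b^2=0$. In its proof $b$ is dual to a compact leaf, so it is integral, and $a$ can then be chosen integral too. In particular the cubic form is nonzero. This proves $2\Rightarrow1$ in both parts. The implications $3\Rightarrow2$ are trivial.

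**Part (a), $1\Rightarrow3$.** A nonzero polynomial cannot vanish on a coset of $2H^2(M)$. So we can choose a lift $a_0$ of $w_2(M)$ with $a_0^3>0$. This number is even. Put
$$H'=H^2(M)\oplus\langle y_2,y_3\rangle,\qquad H=\mathbb Zy_1\oplus H',$$
and let $\mu$ be the cup form of $M$, extended with the $y_i$ null.

Apply Proposition 3.2 with $r=2\operatorname{rk}H'$ and $m=81a_0^3$. Take a large $n\equiv1\pmod{2A}$, and put $j=(n^3-1)m/A$. The resulting $Y$ has $[\omega]^3=81n^3a_0^3$.

In $H$ put $a=9na_0+y_1$. Then $H=\mathbb Za\oplus H'$, and $a$ is characteristic for $\mu$. Define a cubic form $\nu$ on $H$ by
$$\nu|_{H'}=\mu|_{H'},\qquad \nu(a,\cdot,\cdot)=\tfrac19\mu(a,\cdot,\cdot).$$
Then $\nu\equiv\mu\pmod2$ and $\nu(a,a,a)=[\omega]^3$. Also $\mu-8\nu$ and $\nu$ agree whenever one argument is $a$.

Let $\hat H=C\oplus H'\oplus H'$. It contains two copies of $H$, which meet in $\mathbb Za$. Define two cubic forms on $\hat H$ as follows.

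- On $C$, both equal the cup form of $Y$.
- On the first copy of $H$, they equal $\mu-8\nu$ and $\nu$ respectively.
- On the second copy of $H$, both equal $\nu$.
- On all other triples of basis vectors, both vanish.

The vector $a$ is characteristic for both forms, and they agree whenever one argument lies in $C$. Realize them by embeddings $\iota_1,\iota_2:\hat H\to H^2(Y)$, using Proposition 3.2. Prescribe $p_1=24$ on $\iota_1$ of the first copy of $y_2$, and $p_1=0$ on the other three images of $y_2$.

Proposition 5.1(A) gives a symplectic 6-manifold $X_1$ with $H^2(X_1)=\hat H$, symplectic class $a$, and $c_1=(1-2\lambda)a$. Its cup form is $\mu-6\nu$ on the first copy of $H$ and $3\nu$ on the second. These two forms agree whenever one argument is $a$.

Apply Proposition 5.1(A) again, now to $X_1$, with $v=0$ and the two inclusions $H\to\hat H$. We obtain a symplectic 6-manifold $X$ with $H^2(X)=H$ and cup form
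$$(\mu-6\nu)+2(3\nu)=\mu .$$
Its symplectic class is $a$. It has $c_1(X)=(1-2\lambda-2\lambda')a$, where $\lambda'$ is the second large parameter, and $p_1(X)(y_2)=24$. In particular $w_2(X)=w_2(M)+y_1$.

As $\lambda'\to\infty$ we have $b_3(X)\to\infty$. Lemma 2.1 gives $X\cong M_g$ for infinitely many $g$.

**Part (b), $1\Rightarrow3$.** Choose $b_0$ with $b_0^2=0$, and a lift $a_1$ of $w_2(M)$ with $d=a_1^2b_0\neq0$. Changing the sign of $b_0$ if necessary, assume $d>0$. Now put
$$H'=H^2(M)\oplus\mathbb Zy_2,\qquad H=\mathbb Zy_1\oplus H',$$
with $\mu$ as before.

Apply Proposition 3.2 with $r=\operatorname{rk}H'$, $m=9a_1^3$, and $j$ a large multiple of $54d$. Put
$$a_0=a_1+2\,\frac{Aj}{54d}\,b_0,\qquad a=3a_0+y_1 .$$
Define $\nu$ as before, with $\frac13$ in place of $\frac19$. Then
$$\nu(a,a,a)=9a_0^3=m+Aj=[\omega]^3,\qquad \mu(b_0,a,a)=9d.$$

Let $\lambda$ be a large multiple of $d$. Then $h=(\lambda[\omega]^3+Bj)/(9d)$ is an integer. Extend both $\mu-2\nu$ and $\nu$ to $H\oplus\mathbb Zv=C\oplus H'$, using the cup form on $C$ and the rules
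$$vxy=h\,\mu(b_0,x,y)-\lambda\,\nu(a,x,y)\qquad(x,y\in H),$$
$$vvx=vxx+vax\qquad(x\text{ in a basis of }H'\text{ containing }y_2).$$
For $x=y=a$, the first rule gives $Bj$, which agrees with the cup form on $C$. The second rule makes $a$ characteristic. The vector $y_2$ remains null.

Realize the two forms by embeddings $\iota_1,\iota_2$, with $p_1(\iota_1y_2)=24$ and $p_1(\iota_2y_2)=0$. There is no circularity here: $Y$ was fixed before $\lambda$, and Proposition 3.2 realizes every such form in that same $Y$. For $x,y\in H$ we have
$$N\cdot\iota_ix\cdot\iota_iy=h\,\mu(b_0,x,y),\qquad i=1,2.$$

Proposition 5.1(B), applied to the restrictions to $H$, gives $X$ with $H^2(X)=H\oplus\mathbb Zb$. Its cup form is $\mu$ on $H$, with $bxy=2h\,\mu(b_0,x,y)$ and $b^2=0$. Since $b_0^2=0$, the class $y_3=b-2hb_0$ is null.

Moreover $w_2(X)=a+\epsilon b=w_2(M)+y_1+\epsilon y_3$ for some $\epsilon$, and $p_1(X)(y_2)=24$. By Lemma 2.1, $X\cong M_g$ with $g\to\infty$ as $\lambda\to\infty$.

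The hypersurface dual to $b$ has a symplectic neighbourhood $W\times D^2$. Following [C, Theorem 5.1], multiply the Poisson bivector of $D^2$ by a radial function that equals 1 near the boundary and vanishes transversally on exactly one circle. The result is a b-symplectic structure on $X$ with singular locus $W\times S^1$. ∎

## 7. Proof of Theorem 2

Let $\mathfrak o\cong\det TM$ be the flat orientation line bundle.

**Necessity** (compare [K]). The singular locus $Z$ is the transverse zero set of a section $s$ of $\mathfrak o$. Near $Z$, the anchor $\rho:{}^bTM\to TM$ of the b-tangent bundle has the form
$$s\oplus\mathrm{id}:\mathbb R\oplus TZ\to\mathfrak o\oplus TZ.$$
The map $\rho\oplus s^*:{}^bTM\oplus\mathfrak o\to TM\oplus\mathbb R$ is invertible off $Z$. Add to it the terms $\chi\,\mathrm{id}_{\mathfrak o}$ and $-\chi\,\mathrm{id}_{\mathbb R}$, where $\chi$ is a cutoff function equal to 1 near $Z$. The resulting $2\times2$ block has determinant $s^2+\chi^2>0$, so the map becomes an isomorphism. Hence
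$$TM\oplus\mathfrak o\oplus\mathbb R\cong{}^bTM\oplus(\mathfrak o\otimes\mathbb C).$$
The right side is complex, because ${}^bTM$ is a symplectic vector bundle.

**Sufficiency.** For sections $(s,\varphi,\alpha)$ of the natural bundle $\mathfrak o\oplus\mathbb R\oplus T^*M$, consider the condition
$$s\,(d\alpha)^n+n\,ds\wedge d\varphi\wedge(d\alpha)^{n-1}\neq0\quad\text{everywhere}. \tag{3}$$
This is an open first-order relation, invariant under diffeomorphisms.

A complex structure gives a nondegenerate 2-form on $TM\oplus\mathfrak o\oplus\mathbb R$. Write it as
$$\Omega+\sigma\wedge e_1+\tau\wedge e_2-s\,e_1\wedge e_2,$$
where $e_1,e_2$ are the fibre coordinates of $\mathfrak o$ and $\mathbb R$. Nondegeneracy says exactly that
$$s\,\Omega^n+n\,\sigma\wedge\tau\wedge\Omega^{n-1}\neq0.$$
So (3) has a formal solution. Gromov's h-principle for open invariant relations on open manifolds [EM, §7.2] gives a genuine solution.

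Condition (3) forces $s$ to vanish transversally. Then
$$\omega=d\log|s|\wedge d\varphi+d\alpha$$
is a closed b-form, and $s\,\omega^n$ is the left side of (3). Thus $\omega$ is nondegenerate as a b-form, and its inverse is a b-symplectic Poisson structure. ∎
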